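\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{mathptmx}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}

\newcommand{\T}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sys}{\mathrm{sys}}
\newcommand{\Ext}{\mathrm{Ext}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{The Lipschitz constant of the systole map to second order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the reciprocal of the optimal Lipschitz constant of the systole map up to an additive error that is independent of the genus and of the number of punctures. For closed surfaces it is $\log g-\log\log g+O(1)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $S=S_{g,n}$ be an orientable surface of genus $g$ with $n$ punctures, where $3g+n\geq 5$. Write $d_\cC$ for the distance in the curve graph $\cC(S)$ and $d_\T$ for the Teichm\"uller distance on $\T(S)$. The latter is half the logarithm of the least quasiconformal distortion, so that a pseudo-Anosov map $f$ with dilatation $\lambda(f)$ has translation length $\log\lambda(f)$.

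Choosing a shortest simple closed geodesic on each hyperbolic surface defines the \emph{systole map} $\sys:\T(S)\to\cC(S)$. By a theorem of Masur and Minsky \cite{MM}, there are $K$ and $C$ such that
\[
d_\cC(\sys(X),\sys(X'))\leq K\,d_\T(X,X')+C
\]
for all $X$ and $X'$. Let $\kappa_{g,n}$ be the infimum of the $K$ for which such a $C$ exists.

Gadre, Hironaka, Kent, and Leininger \cite{GHKL} proved that $\kappa_{g,0}$ lies between two constant multiples of $1/\log g$. Valdivia \cite{Val} obtained the analogous statement for fixed genus $g\geq2$ and for fixed ratio $g/n$. The best estimates we know of are
\[
(1-o(1))\log|\chi(S)|\ \leq\ \frac{1}{\kappa_{g,n}}\ \leq\ \log|\chi(S)|+O(1).
\]
The first follows from an intersection number bound of Aougab (Theorem 1.2 of \cite{Aou}), and the second from pseudo-Anosov maps built by Aougab and Taylor \cite{AT2}. We show that the upper estimate is not sharp in general, and find the correct value up to a bounded error. Set
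\[
\Lambda=\Lambda_{g,n}=\frac{g}{\log(g+2)}+\sqrt{n(g+n)}.
\]

\begin{theorem}\label{T:main}
There is a universal constant $C$ such that
\[
\left|\frac{1}{\kappa_{g,n}}-\log\Lambda_{g,n}\right|\leq C
\]
whenever $3g+n\geq5$. In particular, as $g\to\infty$,
\[
\kappa_{g,0}=\frac{1}{\log g-\log\log g+O(1)}.
\]
\end{theorem}

\noindent So there are three regimes. Up to a bounded error, $1/\kappa_{g,n}$ is $\log g-\log\log g$ when $n\leq g/\log^2g$, it is $\frac12\log(gn)$ when $g/\log^2g\leq n\leq g$, and it is $\log n$ when $n\geq g$.

Our examples also give the order of growth of the least intersection number $\iota_k(g)$ of two curves at distance at least $k$ in $\cC(S_{g,0})$. Answering a question of Margalit, Aougab and Taylor \cite{AT1} showed that, for fixed $k$, this is at most a constant times $g^{k-2}$. In the introduction to \cite{Aou}, Aougab conjectured a lower bound by a polynomial of degree $k-2$. The next theorem disproves that conjecture for every $k\geq4$.

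\begin{theorem}\label{T:intersection}
There are universal constants $C$ and $g_0$ such that, for all $g\geq g_0$ and $k\geq3$,
\[
C^{-k}\,\frac{g^{k-2}}{(\log g)^{k-3}}\ \leq\ \iota_k(g)\ \leq\ C^{k}\,\frac{g^{k-2}}{(\log g)^{k-3}}.
\]
\end{theorem}

The upper bound on $\kappa_{g,n}$ comes from systolic inequalities for flat surfaces. Most of the work is in the lower bound. As in \cite{GHKL}, we obtain it by comparing the two translation lengths of a pseudo-Anosov map, and as in \cite{AT2} the map comes from Thurston's construction. The examples of \cite{AT2}, and their extension to multicurves by Baik and Kim \cite{BK}, twist about pairs of curves that fill, and such curves meet at least $|\chi(S)|$ times. We use instead two multicurves with the property that any half of one, together with any half of the other, fills $S$. On a closed surface we find such multicurves with about $\log g$ components, each of which meets the other multicurve only $O(g/\log g)$ times.

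Throughout, a \emph{curve} is essential and simple, while a \emph{closed curve} need be neither. All constants implied by $O(\cdot)$ are universal.

\section{A smaller Lipschitz constant.}

Let $\bar S$ be the closed surface obtained by filling in the punctures. A \emph{flat structure} on $S$ is a half-translation structure on $\bar S$ in which the cone angle $\pi$ occurs only at punctures. We count all punctures as singular points.

We use Gromov's systolic inequality \cite{Gro}, see also \cite{KS}: a closed Riemannian surface of genus $g\geq1$ and unit area contains a noncontractible loop of length $O(\log(g+2)/\sqrt g)$. By approximation it holds for flat cone metrics as well.

\begin{lemma}\label{L:short}
Every flat structure of unit area on $S$ has a curve of length at most
\[
\sigma=C_0\left(\frac{g}{\log^2(g+2)}+n\right)^{-1/2},
\]
where $C_0$ is universal.
\end{lemma}

\begin{proof}
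When $g\geq1$, a shortest noncontractible loop in $\bar S$ is simple, and pushing it off the punctures gives a curve of length $O(\log(g+2)/\sqrt g)$. So it is enough to find a curve of length at most $7r$, where $r=1/\sqrt n$ and $n\geq1$.

Rotate the structure so that no saddle connection is horizontal or vertical. There are then no closed leaves in these directions either. Draw a horizontal segment of length $r$ from each puncture. These segments are embedded and disjoint. From both sides of their union $\Sigma$, follow the vertical leaves until they return to $\Sigma$. Almost every point of $S$ is swept out at most twice, so the average return length is at most $2/(2nr)=r$. Hence there is a nonsingular vertical segment $v$ of length at most $r$ that meets $\Sigma$ exactly in its endpoints, both of which are interior points of segments.

If the endpoints lie on different segments, we obtain an embedded arc of length at most $3r$ joining two punctures. The boundary of a thin neighborhood of this arc is the curve we want.

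Otherwise $v$ and a subsegment $h$ of $\Sigma$ form an embedded loop of length at most $2r$ with two corners. We claim that it is essential. Suppose that it bounds a disk $\Delta$ containing at most one puncture. In the Gauss--Bonnet formula for $\Delta$, each corner contributes at most $\pi/2$, a puncture contributes at most $\pi$, and any other cone point contributes negatively. As the total is $2\pi$, both interior angles are $\pi/2$ and the only singular point in $\Delta$ is a puncture $p$ of angle $\pi$. The double cover of $\Delta$ branched at $p$ is then a Euclidean rectangle centered at $p$. So the unique horizontal ray from $p$ reaches the midpoint of $v$ after a distance $|h|/2<r$. This is impossible, since the interior of $v$ misses $\Sigma$.
\end{proof}

Following an idea of Bowditch \cite{Bow}, we apply this to the flat structure defined by a suitably weighted pair of curves. By an Euler characteristic count, two curves that fill $S$ meet at least $|\chi(S)|$ times, and at least $2g-1$ times if $S$ is closed \cite{Aou,GHKL}. Two curves that do not fill are at distance at most $2$.

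\begin{lemma}\label{L:two steps}
There is a universal $c>0$ such that, if $\alpha$ and $\beta$ fill $S$, then some curve $\gamma$ satisfies
\[
d_\cC(\alpha,\gamma)\leq2\quad\text{and}\quad i(\gamma,\beta)\leq\frac{i(\alpha,\beta)}{(c\Lambda)^2}.
\]
\end{lemma}

\begin{proof}
Put $N=i(\alpha,\beta)$, $u=2\sigma/|\chi(S)|$, and $v=1/(Nu)$. The cell structure dual to $\alpha\cup\beta$ has $N$ quadrilaterals. Making each a rectangle of height $u$ and width $v$ gives a flat structure of unit area, in which $\alpha$ is the core of a horizontal cylinder of height $u$ and $\beta$ is the core of a vertical cylinder of width $v$. The curve $\gamma$ of Lemma \ref{L:short} satisfies
\[
i(\gamma,\alpha)\leq\frac{\sigma}{u}=\frac{|\chi(S)|}{2}
\quad\text{and}\quad
i(\gamma,\beta)\leq\frac{\sigma}{v}=\frac{2\sigma^2}{|\chi(S)|}\,N.
\]
By the first inequality, $\gamma$ and $\alpha$ do not fill. Since $|\chi(S)|\geq(g+n)/2$, we also have
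\[
\frac{|\chi(S)|}{2\sigma^2}\geq\frac{1}{4C_0^2}\left(\frac{g^2}{\log^2(g+2)}+n(g+n)\right)\geq\frac{\Lambda^2}{8C_0^2}.\qedhere
\]
\end{proof}

\begin{proposition}\label{P:upper}
We have $1/\kappa_{g,n}\geq\log(c\Lambda)$.
\end{proposition}

\begin{proof}
We may assume that $c\Lambda>1$. Given curves with $i(\alpha,\beta)\geq1$, apply Lemma \ref{L:two steps} repeatedly until reaching a curve that does not fill with $\beta$. If this takes $s\geq1$ steps, then $(c\Lambda)^{2(s-1)}\leq i(\alpha,\beta)$. In all cases,
\[
d_\cC(\alpha,\beta)\leq2s+2\leq\frac{\log i(\alpha,\beta)}{\log(c\Lambda)}+4.
\]

Now let $\alpha=\sys(X)$ and $\beta=\sys(X')$. The hyperbolic length $\ell$ of a systole is bounded in terms of $S$. Its extremal length is at most $\frac12\ell e^{\ell/2}$ by \cite{Mas}, and so is at most some constant $C_S$. We have $i(\alpha,\beta)^2\leq\Ext_X(\alpha)\Ext_X(\beta)$, see \cite{Min}, and $\Ext_X(\beta)\leq e^{2d_\T(X,X')}\Ext_{X'}(\beta)$. Therefore
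\[
i(\alpha,\beta)\leq C_S\,e^{d_\T(X,X')}.
\]
It follows that $d_\cC(\alpha,\beta)$ exceeds $d_\T(X,X')/\log(c\Lambda)$ by at most a constant depending on $S$.
\end{proof}

\section{pseudo-Anosov maps from majority pairs.}

\subsection{Translation length.}
For a mapping class $f$, let
\[
\ell_\cC(f)=\lim_{s\to\infty}\frac{d_\cC(\gamma,f^s(\gamma))}{s}.
\]
The limit does not depend on the curve $\gamma$, and subadditivity gives $d_\cC(\gamma,f^s(\gamma))\geq s\,\ell_\cC(f)$ for all $\gamma$ and all $s\geq1$. The following observation is from \cite{GHKL}.

\begin{lemma}\label{L:ratio}
If $f$ is a pseudo-Anosov map of $S_{g,n}$, then $\kappa_{g,n}\geq\ell_\cC(f)/\log\lambda(f)$.
\end{lemma}

\begin{proof}
Take $X$ on the axis of $f$. The curves $f^s(\sys(X))$ and $\sys(f^s(X))$ are systoles of the same surface, so they are a bounded distance apart. Apply the coarse Lipschitz inequality to $X$ and $f^s(X)$, divide by $s$, and let $s\to\infty$.
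\end{proof}

\subsection{Majority pairs.}\label{S:pairs}
Say that two curves \emph{cross} if their intersection number is positive. Two multicurves $A=a_1\cup\dots\cup a_m$ and $B=b_1\cup\dots\cup b_m$ form a \emph{majority pair of size $m$} if
\begin{enumerate}
\item every $a_j$ crosses every $b_l$, and
\item every curve crosses more than $m/2$ components of $A$ or more than $m/2$ components of $B$.
\end{enumerate}
Let $\mu=\mu(A,B)\geq1$ be the Euclidean operator norm of the matrix $M=(i(a_j,b_l))$. It is at most the largest of the row and column sums of $M$.

A majority pair of size one is a filling pair of curves. By Lemma 3.1 of \cite{AT1}, every $S$ has a filling pair with $\mu\leq|\chi(S)|+2$.

We recall Thurston's construction \cite{Thu}, see also Section 14.1 of \cite{FM}. Choose positive vectors $u$ and $v$ with $Mv=\mu u$ and $M^{t}u=\mu v$. Put $A$ and $B$ in minimal position, and make the quadrilateral dual to each point of $a_j\cap b_l$ a rectangle of height $u_j$ and width $v_l$. In the resulting flat structure, $a_j$ is the core of a horizontal cylinder of height $u_j$ and circumference $\mu u_j$, and $b_l$ is the core of a vertical cylinder of width $v_l$ and circumference $\mu v_l$. The multitwists $T_A$ and $T_B$ are affine, with derivatives
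\[
\begin{pmatrix}1&\mu\\0&1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&0\\-\mu&1\end{pmatrix}.
\]

\subsection{Winding and nesting.}
We use the standard properties of flat geodesic representatives, see \cite{DLR}. Each curve has such a representative, possibly passing through punctures, which is a uniform limit of loops in its homotopy class. Affine maps take geodesic representatives to geodesic representatives. If representatives of two curves meet transversally at a nonsingular point, then the curves cross.

A \emph{traversal} of one of the $2m$ cylinders is a straight segment running through it from one boundary component to the other. By the facts above, a geodesic representative of $\gamma$ contains a traversal of a cylinder if and only if $\gamma$ crosses the core. The \emph{winding} $w$ of a traversal is its signed displacement parallel to the core, divided by the circumference. The map $T_A$ changes the winding of every traversal of a horizontal cylinder by $1$, and $T_B$ does the same for vertical cylinders. Two traversals of a cylinder whose windings differ by more than $1$ meet transversally in its interior. Hence
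\begin{equation}\tag{$*$}
|w-w'|\leq1\ \text{ for traversals of one cylinder by curves that do not cross.}
\end{equation}

Let $U_A$ be the set of curves with a geodesic representative that has, in each of more than $m/2$ horizontal cylinders, a traversal with $|w|\leq1$. Define $W_A$ in the same way using the condition $|w|\geq3$, and define $U_B$ and $W_B$ using the vertical cylinders. These sets will take the place of the nested train track polyhedra of \cite{MM} and \cite{GHKL}. Write $\cN_s$ for the closed $s$--neighborhood in $\cC(S)$.

\begin{lemma}\label{L:nesting}
For a majority pair, the following statements hold, as do those obtained by exchanging $A$ and $B$.
\begin{enumerate}
\item[(a)] A curve that crosses at most $m/2$ components of $A$ lies in $U_B$.
\item[(b)] $\cN_1(W_A)\subset U_B$.
\item[(c)] $T_B^{\pm4}(U_B)\subset W_B$.
\end{enumerate}
\end{lemma}

\begin{proof}
A curve as in (a) traverses more than $m/2$ vertical cylinders, and it fails to cross some $a_j$. The core $a_j$ traverses every vertical cylinder with winding zero, so (a) follows from $(*)$.

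For (b), suppose that $\gamma'$ does not cross $\gamma\in W_A$. Consider the horizontal cylinders in which $\gamma$ has a traversal with $|w|\geq3$. If $\gamma'$ traverses none of them, then (a) applies. Otherwise, by $(*)$, it has a traversal with $|w|\geq2$ of one of them, say the cylinder about $a_j$. This segment passes from one vertical side to the other in every rectangle of that cylinder. Since $a_j$ crosses every $b_l$, it contains a traversal of every vertical cylinder that stays in a single rectangle. Such a traversal has $|w|\leq1$, and so $\gamma'\in U_B$.

Finally, (c) holds because $|w|\leq1$ implies $|w\pm4|\geq3$.
\end{proof}

\begin{proposition}\label{P:translation}
If $(A,B)$ is a majority pair, then $f=T_A^4T_B^{-4}$ is pseudo-Anosov, with
\[
\lambda(f)\leq(5\mu)^2\quad\text{and}\quad\ell_\cC(f)\geq2.
\]
Consequently $1/\kappa_{g,n}\leq\log(5\mu)$.
\end{proposition}

\begin{proof}
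The derivative of $f$ has trace $2+16\mu^2$, so $f$ is pseudo-Anosov and $\lambda(f)\leq18\mu^2$. By Lemma \ref{L:nesting},
\[
T_B^{-4}(\cN_1(W_A))\subset W_B\quad\text{and}\quad T_A^4(\cN_1(W_B))\subset W_A.
\]
Thus $f(\cN_2(W_A))\subset W_A$, and by induction $\cN_{2s}(f^s(W_A))\subset W_A$ for all $s\geq1$. The set $W_A$ contains $\gamma=T_A^4(b_1)$, by (a) and (c), and it does not contain $a_1$. So $d_\cC(a_1,f^s(\gamma))>2s$, which gives $\ell_\cC(f)\geq2$. The last claim follows from Lemma \ref{L:ratio}.
\end{proof}

\section{Lower bound on $\kappa_{g,n}$.}

It remains to find majority pairs for which $\mu$ is small.

\begin{proposition}\label{P:existence}
There is a universal $\epsilon>0$ such that, for all integers $n\geq0$ and $1\leq m\leq\epsilon\log g$, the surface $S_{g,n}$ has a majority pair $(A,B)$ of size $m$ with
\[
\mu(A,B)=O\left(\frac gm+nm\right).
\]
Moreover, there are curves $\delta_A$ and $\delta_B$, disjoint from $A$ and $B$ respectively, that meet each other, and each component of $A$ and of $B$, at most twice.
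\end{proposition}

We first solve a weaker problem, in which each $a_j$ and $b_l$ may be disconnected, on a surface whose complexity is a small power of $g$. Stacking copies of this surface turns the components into long arcs without making them numerous. We then join the arcs inside one further subsurface, whose contribution to $\mu$ is negligible.

\subsection{Patterns.}
Fix $m$. Let $F$ be a surface, possibly disconnected and possibly with boundary or punctures. A \emph{pattern} on $F$ is a transverse pair of compact properly embedded $1$--manifolds $A$ and $B$ whose components are colored with $1,\dots,m$. Let $A_j$ and $B_j$ be their parts of color $j$. The \emph{load} of the pattern is the largest of the numbers $|A_j\cap B|$ and $|A\cap B_j|$.

A closed curve \emph{crosses} $A_j$ if it cannot be homotoped off $A_j$ in $F$, and likewise for $B_j$. The pattern has the \emph{majority property} if every closed curve that is not homotopic into a point or a puncture crosses more than $m/2$ of the $A_j$ or more than $m/2$ of the $B_j$. This includes closed curves parallel to the boundary.

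An \emph{origami} is a surface glued from finitely many unit squares by translations. Its \emph{midlines} are the closed horizontal and vertical lines through the centers of the squares. A pattern on an origami is \emph{straight} if $A$ and $B$ consist of parallel copies of horizontal and vertical midlines, respectively, each within distance $1/8$ of its midline.

Let $P$ be the one-square torus, punctured at its vertex. Let $L$ be the L--shaped origami with three squares. It has genus two, six edges, and a single vertex, of angle $6\pi$. We give each of $P$ and $L$ the straight pattern consisting of $m$ copies of every midline, one of each color. These patterns have loads $m$ and $3m$, and they have the majority property because the midlines fill. On a large cover of $L$, a bounded number of copies of each midline suffices.

\begin{lemma}\label{L:coloring}
There is a universal $K$ such that, for every $m$, some finite and possibly disconnected cover $Y$ of $L$ has a straight pattern with the majority property and load $O(|\chi(Y)|/m)$, for which the area of $Y$ and the total length of $A\cup B$ are at most $K^m$.
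\end{lemma}

\begin{proof}
The universal cover $\tilde L$ is a CAT(0) square complex. Its $1$--skeleton is the Cayley graph of $\Gamma=\pi_1(L)$ with respect to the six edges, and has valence $12$. Call the lifts of midlines \emph{walls}. A geodesic edge path crosses exactly those walls that separate its endpoints, once each \cite{Sag}.

We begin with a congruence cover, in the spirit of Buser and Sarnak \cite{BuSa}. The group $\Gamma$ is isomorphic to a subgroup of index four in the reflection group of a right-angled hexagon, so the Tits representation embeds it in $\mathrm{GL}_6(\mathbb Z)$. Elements of word length at most $4m$ have entries of absolute value at most $K_0^m$, for some integer $K_0$. Let $\Gamma'$ be the kernel of reduction modulo $K_0^m+2$. Its index is at most $K_1^m$ for a universal $K_1$, and it has no nontrivial element of length at most $4m$. Being normal, it has no nontrivial element that moves any vertex a distance at most $4m$.

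We claim that the $m$ walls crossed by a geodesic edge path of length $m$ project to distinct midlines of $Y'=\tilde L/\Gamma'$. Suppose that $\omega$ and $\tau\omega$ are among these walls, with $\tau\in\Gamma'$. Let $s$ generate the stabilizer of $\omega$ in $\Gamma$, so that $s'=\tau s\tau^{-1}$ generates that of $\tau\omega$. Midlines of $L$ have length at most $2$, so each of $s$ and $s'$ moves the initial vertex of the path a distance at most $2(m-1)+2=2m$. The element $s^{-1}s'$ lies in $\Gamma'$ and moves that vertex at most $4m$, so it is trivial. Thus $\tau$ commutes with $s$. As $s$ represents a simple closed curve, it generates its own centralizer. Hence $\tau\omega=\omega$, proving the claim.

Now take $D$ parallel copies of each midline of $Y'$, where $D$ is a fixed integer with $2^D>48K_1$. Color the copies independently and uniformly at random. Let $I$ and $J$ be sets of at least $m/2$ colors. Call a horizontal midline \emph{$(I,J)$--open} if none of its copies has a color in $I$, and a vertical one if none has a color in $J$. We use the same word for the walls above them. By the claim, a given geodesic edge path of length $m$ crosses only $(I,J)$--open walls with probability at most $2^{-Dm}$. There are at most $K_1^m12^m$ such paths modulo $\Gamma'$, and at most $4^m$ pairs $(I,J)$. Since $(48K_1)^m2^{-Dm}<1$, we may fix a coloring for which this happens for no path and no pair.

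Suppose that a noncontractible closed curve $\gamma$ violates the majority property. Then the set $I$ of those $j$ for which $\gamma$ does not cross $A_j$ has at least $m/2$ elements, and so does the corresponding set $J$ for $B$. Choose a flat geodesic representative of $\gamma$ that is not a midline, and lift it to a geodesic line $\tilde\gamma$. If $\tilde\gamma$ meets a wall, then its two ends diverge from the wall on opposite sides, so $\gamma$ cannot be homotoped off any copy of that midline. Thus all walls meeting $\tilde\gamma$ are $(I,J)$--open. Each complementary region of the walls is bounded and contains one vertex. Take two such regions that are visited by $\tilde\gamma$ and are far apart. A geodesic edge path between their vertices has length at least $m$ and crosses only $(I,J)$--open walls, a contradiction.

To balance the colors, let $Y$ be the disjoint union of $m$ copies of $Y'$, with the colors shifted by $j$ modulo $m$ in the $j$th copy. The majority property persists. Each of the numbers $|A_j\cap B|$ and $|A\cap B_j|$ now equals the total number of intersection points in $Y'$, which is
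\[
3D^2[\Gamma:\Gamma']=\frac{3D^2}{2}\cdot\frac{|\chi(Y)|}{m}.
\]
The area of $Y$ is $3m[\Gamma:\Gamma']$, and the length of $A\cup B$ is $2D$ times the area.
\end{proof}

\subsection{Stacks.}
Let $F$ be one of $P$, $L$, or $Y$, with its pattern. The coordinates on the squares define a function $x+y:F\to\mathbb R/\mathbb Z$. For an integer $d\geq1$, let
\[
F[d]=\left\{(p,t)\in F\times\left[\tfrac12,\,d+\tfrac12\right]\ :\ (x+y)(p)\equiv t \pmod 1\right\}.
\]
The level set $\Theta=\{x+y\equiv\frac12\}$ is a union of disjoint closed lines of slope $-1$, and $F[d]$ is a stack of $d$ copies of $F$ cut along $\Theta$. In particular $\chi(F[d])=d\chi(F)$, and $P[d]$ is an annulus with $d$ punctures. We pull the pattern back to $F[d]$.

\begin{lemma}\label{L:stack}
Every component of $F[d]$ has nonempty boundary and negative Euler characteristic. The number of boundary circles is even, independent of $d$, and at most twice the area of $F$. The pattern on $F[d]$ consists of essential arcs, whose number is the length of $A\cup B$ in $F$. It has the majority property, and its load is $d$ times the load on $F$.
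\end{lemma}

\begin{proof}
The boundary consists of two copies of $\Theta$. This set is the preimage of one circle in the square torus, so it has at most as many components as $F$ has squares. The function $t$ increases at unit speed along horizontal and vertical lines. So every component of $F[d]$ has boundary, and every component of the pattern is an arc of length $d$ from the bottom of the stack to the top. Such an arc is essential. The statements about the number of arcs and the load follow, since $F[d]\to F$ is $d$--to--one off $\Theta$, and $\Theta$ misses $A\cap B$.

Each of the three pieces into which $\Theta$ cuts a square contains a corner. So every component of $F[d]$ contains a puncture or a cone point of angle $6\pi$, and has negative Euler characteristic by Gauss--Bonnet.

Taking $d=1$, we see that $F$ has a complete hyperbolic metric of finite area in which $\Theta$ is geodesic. Pull it back to $F[d]$. A closed curve $\gamma$ in $F[d]$ that is not homotopic into a point or a puncture is homotopic to a closed geodesic, and hence so is its image in $F$. Homotopies project to $F$, so $\gamma$ crosses $A_j$ or $B_j$ whenever its image does. This proves the majority property.
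\end{proof}

\subsection{Closing up.}
To control the cost of joining the arcs we use the following theorem.

\begin{theorem}[Matou\v{s}ek--Sedgwick--Tancer--Wagner, Theorem 1.2 of \cite{MSTW}]\label{T:untangle}
Let $E$ and $E'$ each be a system of disjoint properly embedded arcs in a compact connected surface, with $q$ arcs in all. There is a homeomorphism $\varphi$, fixing the boundary pointwise, such that $E$ and $\varphi(E')$ have $O(q^4)$ crossings. The implied constant does not depend on the surface. \qed
\end{theorem}

\begin{proof}[Proof of Proposition \ref{P:existence}]
For an integer $d$ to be chosen, let
\[
Z=Y[d]\sqcup L[2]\sqcup P[n],
\]
omitting the last piece if $n=0$. Its pattern $(A^Z,B^Z)$ has the majority property. Let $r$ be the number of boundary circles of $Z$, and $e$ the number of arcs in the pattern. These do not depend on $d$. After enlarging the universal constant $K\geq2$, each of $r$, $e$, and $|\chi(Y)|$ is at most $Q=K^m$. Choose $\epsilon$ so that $m\leq\epsilon\log g$ implies
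\[
Q^{132}\leq\sqrt g.
\]

\smallskip
\emph{The surface.}
Gluing a connected surface $H$ with genus $h$ and $r$ boundary circles to $Z$, respecting orientations, gives a connected surface with $n$ punctures and genus
\[
\tfrac12d\,|\chi(Y)|+2+h+\tfrac12r.
\]
Since $g\geq2Q+3$, we can make this equal to $g$ with $d\geq1$ and $e<h\leq e+\frac12|\chi(Y)|$. Then $S=Z\cup H$ and $|\chi(H)|\leq4Q$. Also $h>6$, since $L[2]$ alone contributes $6m$ arcs. As $d|\chi(Y)|\leq2g$, the load on $Z$ is $O(g/m)+6m+nm=O(g/m+nm)$.

Orient the arcs of each $A^Z_j$ and order them cyclically. Pair the terminal point of each arc with the initial point of the next, and do the same for each $B^Z_j$. Now build $H$ from a sphere with $r$ holes as follows. For each of the $e$ pairs of points, attach a tube with one foot next to each point, and join the two points by an arc through the tube. Then add $h-e$ further handles away from these arcs. We obtain a system $E$ of $e$ disjoint essential arcs in $H$, and a nonseparating curve $z\subset H$ that misses $E$.

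The arcs of $E$ complete $A^Z_j$ to a single simple closed curve $a_j$, and $B^Z_j$ to a single simple closed curve $b_j^0$. Each of these meets some tube's meridian once, and the others miss that meridian. So they are essential and pairwise nonisotopic, and they form multicurves $A$ and $B^0$.

\smallskip
\emph{The multicurve $B$.}
By Section \ref{S:pairs}, there are curves $\xi$ and $\xi'$ that fill $H$ and meet at most $4Q+2$ times. We may assume that $\xi\cap\xi'$ misses $E$. Removing small disks about these points turns $\xi\cup\xi'$ into $O(Q)$ disjoint arcs. Apply Theorem \ref{T:untangle}, and extend the homeomorphism over the disks. In this way we may assume that $\xi\cup\xi'$ meets $E$ in $O(Q^4)$ points. Let
\[
\psi=(T_\xi^4T_{\xi'}^{-4})^4,\qquad b_j=\psi(b_j^0),\qquad B=\psi(B^0).
\]
The map $\psi$ is supported in $H$. Proposition \ref{P:translation}, applied to the interior of $H$, shows that $z$ and $\psi(z)$ are at distance at least $8$ in $\cC(H)$.

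Consider the graph $G=\xi\cup\xi'\cup(A\cap H)$. It meets $B^0$ in $O(Q^4)$ points, and each of $\xi$ and $\xi'$ meets the rest of $G$ in $O(Q^4)$ points. A Dehn twist in $\xi$ or $\xi'$ alters an arc system by inserting one turn around that curve at each intersection with it. So it multiplies the number of intersections with $G$ by $O(Q^4)$. As $\psi$ is a product of $32$ twists, we may represent it so that
\[
|A\cap B\cap H|=O(Q^{4\cdot33})=O(\sqrt g)=O(g/m).
\]
Together with the load on $Z$, this bounds the row and column sums of the matrix $(i(a_j,b_l))$, and hence its norm, by $O(g/m+nm)$.

\smallskip
\emph{The majority conditions.}
Give $S$ a complete hyperbolic metric of finite area in which $\partial H$ is geodesic. All arcs of $A\cap Z$ and $A\cap H$ are essential, so $A$ and $\partial H$ are in minimal position. Hence an isotopy of $S$ preserving $\partial H$ carries $A$ to its geodesic representative. The same is true of $B$. Let $\gamma$ be a simple closed geodesic.

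Suppose first that $\gamma$ meets the interior of $H$. We claim that it crosses every component of $A$ or every component of $B$. If not, then $i(\gamma,a_j)=i(\gamma,b_l)=0$ for some $j$ and $l$. Let $\alpha$, $\gamma_0$, and $\beta$ be components of the intersections with $H$ of the geodesics $a_j$, $\gamma$, and $b_l$. Each of $\alpha$ and $\beta$ is disjoint from $\gamma_0$ or equal to it. Cutting along an arc or a curve lowers the total genus by at most one. So $H$ contains a nonseparating curve $z_1$ missing $\alpha\cup\gamma_0$, and a nonseparating curve $z_2$ missing $\gamma_0\cup\beta$. Consecutive terms of the sequence
\[
z,\ z_1,\ z_2,\ \psi(z)
\]
can be isotoped off a common essential arc or curve of $H$, namely $\alpha$, $\gamma_0$, and $\beta$ in turn. So they do not fill $H$, and $z$ and $\psi(z)$ are at distance at most $6$ in $\cC(H)$. This contradiction proves the claim. Taking $\gamma=a_j$ in the claim shows that $a_j$ crosses every $b_l$.

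Suppose next that $\gamma\subset Z$. By the majority property, $\gamma$ crosses more than $m/2$ of the $A_j^Z$, say. If $i(\gamma,a_j)=0$, then $\gamma$ misses the geodesic $a_j$, and reversing the isotopy above moves $\gamma$ off $A^Z_j$ within $Z$. So $\gamma$ crosses more than $m/2$ of the $a_j$. Thus $(A,B)$ is a majority pair.

\smallskip
\emph{The curves $\delta_A$ and $\delta_B$.}
The two cone points of $L[2]$ are joined by three horizontal edges and three vertical edges. Let $\delta_A$ be the union of two of the horizontal edges, and $\delta_B$ the union of two of the vertical ones. These are simple closed flat geodesics in $L[2]$, so they are essential in $S$, and they meet only at the two cone points. A horizontal edge misses $A$ and meets each $b_l$ once, and a vertical edge misses $B$ and meets each $a_j$ once.
\end{proof}

\subsection{The main theorem.}
We now choose $m$ to balance the two terms in Proposition \ref{P:existence}, as far as the constraint $m\leq\epsilon\log g$ allows.

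\begin{proof}[Proof of Theorem \ref{T:main}]
By Propositions \ref{P:upper} and \ref{P:translation}, it is enough to find a majority pair with $\mu=O(\Lambda)$. If $g\leq n$ or $g<e^{1/\epsilon}$, then $|\chi(S)|+2=O(n+1)=O(\Lambda)$, and a filling pair as in Section \ref{S:pairs} will do. Otherwise
\[
t=\min\left\{\epsilon\log g,\ \sqrt{g/(n+1)}\right\}
\]
is at least $1$, and we apply Proposition \ref{P:existence} with $m=\lfloor t\rfloor$. Since $t/2\leq m\leq t$,
\[
\frac gm+nm\leq\frac{2g}{\epsilon\log g}+3\sqrt{g(n+1)}=O(\Lambda).\qedhere
\]
\end{proof}

The proof also shows that the infimum of $\log\lambda(f)/\ell_\cC(f)$ over all pseudo-Anosov maps $f$ of $S_{g,n}$ is $\log\Lambda_{g,n}+O(1)$.

\subsection{Intersection numbers.}
The lower bound in Theorem \ref{T:intersection} is Aougab's girth argument \cite{Aou}, run with a theorem of Bollob\'as and Szemer\'edi \cite{BS}: for $b\geq2$, a graph with $N$ edges and $N-b$ vertices has a cycle of length $O(N\log b/b)$. The upper bound comes from majority pairs.

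\begin{proof}[Proof of Theorem \ref{T:intersection}]
Let $k\geq3$, and let $\alpha$ and $\beta$ realize $N=\iota_{k+1}(g)$. Consider the square complex dual to $\alpha\cup\beta$, with $\alpha$ horizontal. Its horizontal edges form a graph with $N$ edges and $N-(2g-2)$ vertices, which has an embedded cycle $\alpha'$ of length $O(N\log g/g)$. This cycle is a closed geodesic in a nonpositively curved surface, so it is essential. It misses $\alpha$ and meets $\beta$ once in each edge. Since $d_\cC(\alpha',\beta)\geq k$, we get
\[
\iota_k(g)=O\left(\frac{\log g}{g}\,\iota_{k+1}(g)\right).
\]
The lower bound follows by induction from $\iota_3(g)\geq2g-1$.

For the upper bound, let $g\geq e^{1/\epsilon}$ and apply Proposition \ref{P:existence} with $n=0$ and $m=\lfloor\epsilon\log g\rfloor$, so that $\mu=O(g/\log g)$. Let $V_s$ denote $B$ for odd $s$ and $A$ for even $s$, and put
\[
\gamma_0=\delta_A,\qquad\gamma_s=T_{V_s}^4(\gamma_{s-1}).
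\]
Then $\cN_s(\gamma_s)\subset U_{V_{s+1}}$ for all $s\geq0$. Indeed, the case $s=0$ is part (a) of Lemma \ref{L:nesting}, and the inductive step is part (c) followed by part (b). The curve $\delta=\delta_{V_k}$ misses $V_k$, so it is not in $U_{V_k}$. Hence $d_\cC(\gamma_{k-1},\delta)\geq k$.

For any multicurve $V$ and curves $\gamma$ and $\gamma'$, Proposition 3.4 of \cite{FM} gives
\[
i(T_V^4(\gamma),\gamma')\leq i(\gamma,\gamma')+4\sum_{v\subset V}i(\gamma,v)\,i(v,\gamma'),
\]
where the sum is over the components of $V$. Let $\nu(\gamma)$ be the larger of the Euclidean norms of the vectors $(i(\gamma,a_j))_j$ and $(i(\gamma,b_l))_l$. Both $\nu(\gamma_0)$ and $\nu(\delta)$ are at most $2\sqrt m$. Letting $\gamma'$ run over the components of $A$ and $B$, we find that $\nu(\gamma_s)\leq(1+4\mu)\nu(\gamma_{s-1})$, and so $\nu(\gamma_s)\leq2\sqrt m\,(5\mu)^s$. Taking $\gamma'=\delta$ and using the Cauchy--Schwarz inequality,
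\[
\iota_k(g)\leq i(\gamma_{k-1},\delta)\leq2+16m\sum_{s=0}^{k-2}(5\mu)^s\leq22\,m\,(5\mu)^{k-2}.
\]
Since $m=O(\log g)$ and $\mu=O(g/\log g)$, this is the required bound.
\end{proof}

\end{document}
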